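\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\msE}{\mathsf{E}}
\newcommand{\msP}{\mathsf{P}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Rad}{Rad}
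\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corI}{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Definition}{Definition}
\newtheorem*{Example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Representation-finite blocks of finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the representation-finite blocks of arbitrary finite group schemes over an algebraically closed field of characteristic $p>0$. Each of them is a Nakayama algebra or is Morita equivalent to a cyclic block of a finite group. For infinitesimal groups only Nakayama algebras occur. We also show that, in contrast to principal blocks, these blocks cannot be recognized by their complexity: in every characteristic there are wild blocks of complexity $1$. For $p\ge 3$, one of them belongs to an infinitesimal group of height $2$ and order $p^5$.
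\end{abstract}

\maketitle

\section*{Introduction}
Let $k\cG$ be the group algebra of a finite group scheme $\cG$ in characteristic $p>0$, and let $\cB\subseteq k\cG$ be a block. We write $\cx(\cB)$ for the largest complexity of a $\cB$-module, which is the dimension of the support variety of $\cB$. When $\cG$ is a finite group, the theory of representation-finite blocks consists of two theorems. By Higman's criterion \cite{Hi54}, $\cB$ is representation-finite exactly when its defect groups are cyclic. For odd $p$ this means $\cx(\cB)\le 1$. By work of Brauer, Dade, Janusz and Kupisch, such a block is a Brauer tree algebra, cf.\ \cite{Da66,Ja69}.

For group schemes, both theorems have counterparts when $\cB$ is the principal block. These are due to Farnsteiner and Voigt \cite{FV99,FV00}. Chang and Farnsteiner \cite{CF} later introduced the $p$-rank of $\cG$. They proved for $p\ge 3$ that $k\cG$ is representation-finite or domestic if and only if the quotient of $\cG$ by its linearly reductive radical has $p$-rank $\le 1$. All these results are obtained by determining the structure of $\cG$.

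That route is closed for the other blocks. A group of arbitrarily large $p$-rank can have a representation-finite block, and there is no theory of defect groups. As far as we know, non-principal blocks have been treated only for special classes of groups, notably restricted Lie algebras \cite{Fa95} and Frobenius kernels of smooth groups \cite{Fa05}. This leaves two questions: which representation-finite algebras occur as blocks, and does $\cx(\cB)\le 1$ force finite representation type when $p$ is odd?

Our first result concerns the former question and places no restriction on $\cG$ or $p$. Let $N_{e,\ell}$ be the path algebra of the oriented cycle with $e$ vertices, modulo the paths of length $\ell$. Here $\ell\ge 2$, or $e=\ell=1$. These are the basic connected self-injective Nakayama algebras.

\begin{thmA}
Let $\cB$ be a representation-finite block of a finite group scheme $\cG$. Then at least one of the following holds:
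\begin{enumerate}
\item[(a)] $\cB\cong\Mat_m(N_{e,\ell})$ for some $m,e,\ell$.
\item[(b)] $\cB$ is Morita equivalent to a block of a finite group with cyclic defect groups.
\end{enumerate}
If $\cG$ is infinitesimal, then {\rm (a)} holds and $e$ is a power of $p$.
\end{thmA}

\noindent
Thus the Dynkin types $D$ and $E$, and the M\"obius algebras of type $A$, never arise from finite-dimensional cocommutative Hopf algebras:

\begin{corI}
Every representation-finite block of $k\cG$ is special biserial. Every finite component of the stable Auslander--Reiten quiver of $k\cG$ has the form $\ZZ[A_n]/\langle\tau^e\rangle$.
\end{corI}

The obstacle to an inductive proof is that finite representation type does not pass to normal subgroups $\cN\unlhd\cG$. Even a simple block may cover a wild one, because $\cG$ can move a simple $\cN$-module infinitesimally. We therefore replace the radical of $k\c\cN$ by the largest $\cG$-stable nilpotent ideal $J$. For $\cN$ the first Frobenius kernel and $\cx(\cB)\le 1$, we show that $J\cB$ is zero or generated by one normal element. The quotient $\cB/J\cB$ is controlled by smaller groups, and a ring-theoretic argument lifts the Nakayama property from $\cB/J\cB$ to $\cB$.

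The lifting step needs finite representation type, not just periodicity. This is no accident, as the second question has a negative answer.

\begin{thmB}
\begin{enumerate}
\item Let $p\ge 3$. There is a solvable infinitesimal group scheme of height $2$ and order $p^5$ that has a wild block of complexity $1$. This block is isomorphic to $\Mat_p(\Lambda_p)$, where
\[ \Lambda_p:=k\langle v,w\rangle/(vw-wv-w^2,\ v^p-w^{p-1}).\]
\item For every $p>0$, there is a solvable restricted Lie algebra with an automorphism of order $p$ such that the associated semidirect product has a wild block of complexity $1$.
\end{enumerate}
\end{thmB}

\noindent
All non-projective indecomposable modules of these blocks are periodic. Nothing of this kind happens for finite groups, whose blocks of complexity $1$ have cyclic or generalized quaternion defect groups. We do not determine which pairs $(e,\ell)$ occur in Theorem A, nor whether tame blocks of complexity $1$ exist for odd $p$.

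\emph{In all that follows, $k$ is an algebraically closed field of characteristic $p>0$. Modules are finite-dimensional left modules, and subgroups are closed subgroup schemes.} We use \cite{Ja03} for group schemes and \cite{ARS} for finite-dimensional algebras.

\section{Preliminaries}
\subsection{Complexity and periodicity}
The algebra $k\cG$ is Frobenius, and it is free on either side over $k\cH$ for each subgroup $\cH\subseteq\cG$. Hence restriction does not increase the complexity $\cx_\cG(M)$ of a module $M$. A representation-finite block has complexity $\le 1$, because the syzygies of a given module have bounded dimension. We write $\Omega$ for the syzygy operator and $\cG_r$ for the $r$-th Frobenius kernel. The next two lemmas are standard, cf.\ \cite{Fa95,Fa13}.

\begin{Lem}\label{CP1}
Let $\cD\unlhd\cN$ be a diagonalizable subgroup such that $\cN/\cD$ is infinitesimal of height $\le r$, where $r\ge 1$. If $M$ is an indecomposable $\cN$-module of complexity $1$, then $\Omega^{2p^{r-1}}M\cong M$.
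\end{Lem}

\begin{proof}
Put $d:=2p^{r-1}$. We have $\HH^\ast(\cN,k)\cong\HH^\ast(\cN/\cD,k)$. By \cite[(1.5)]{FS97}, this algebra is finite over a subalgebra generated in degrees $2,2p,\ldots,d$, and hence over the subalgebra generated by $\HH^d(\cN,k)$. The support variety of $M$ is a finite union of lines, so some $\zeta\in\HH^d(\cN,k)$ vanishes on none of them. Then $\zeta$ induces a stable isomorphism $\Omega^dM\lra M$, cf.\ \cite[II, (5.10)]{Be}.
\end{proof}

\begin{Lem}\label{CP2}
Let $\cE_1,\ldots,\cE_n\subseteq\cG$ be subgroups such that every elementary abelian subgroup of $\cG$ lies in some $\cE_i$. If $\cx_{\cE_i}(M)\le 1$ for all $i$, then $\cx_\cG(M)\le 1$.
\end{Lem}

\begin{proof}
Let $\msP(\cG)_M$ be the space of classes of $p$-points at which $M$ is not projective. It has dimension $\cx_\cG(M)-1$, and each class has a representative that factors through an elementary abelian subgroup \cite[(4.2),(4.11)]{FP05}. Thus $\msP(\cG)_M$ is the union of the images of the finite sets $\msP(\cE_i)_M$.
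\end{proof}

\subsection{Nakayama algebras}
We denote by $P(S)$ the projective cover of a simple module $S$. If $S$ is a non-projective simple module for a self-injective Nakayama algebra, then $\Omega^2S$ is simple. For $\ell\ge 2$, the Auslander--Reiten translation $\tau$ permutes the simple $N_{e,\ell}$-modules cyclically.

\begin{Lem}\label{NA1}
Let $\Lambda$ be a connected self-injective algebra.
\begin{enumerate}
\item Let $\cS\ne\emptyset$ be a set of simple modules such that, for every $S\in\cS$, the top of $\Rad P(S)$ is simple and belongs to $\cS$. Then $\cS$ contains all simple modules, and $\Lambda$ is a Nakayama algebra.
\item If the top of $\Rad P(S)$ has length $\ge 2$ for every simple module $S$, then $\Lambda$ is representation-infinite.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) For $S\in\cS$, the module $P(S)$ is uniserial with composition factors in $\cS$. Hence the Nakayama permutation preserves $\cS$, and the $P(S)$ with $S\in\cS$ are also the injective hulls of the members of $\cS$. It follows that $\cS$ is the set of simple modules of a block.

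(2) The separated quiver of $\Lambda$ has at least as many arrows as vertices, so it is not a union of Dynkin quivers. Now apply \cite[(X.2.6)]{ARS} to $\Lambda/\Rad^2\Lambda$.
\end{proof}

\section{Monogenic ideals}
Let $\Lambda$ be a finite-dimensional algebra, let $I\unlhd\Lambda$ be a nilpotent ideal, and put $\bar\Lambda:=\Lambda/I$.

\begin{Definition}
The ideal $I$ is \textit{monogenic} if $I/I^2$ is free of rank $1$ both as a left and as a right $\bar\Lambda$-module.
\end{Definition}

Suppose that this is the case, and let $z$ be a basis of the left module $I/I^2$. The rule $za=\sigma(a)z$ defines an endomorphism $\sigma$ of $\bar\Lambda$. It is injective because $I/I^2$ is faithful on the right, so it is an automorphism. Therefore
\[ \theta:=(I/I^2)\otimes_{\bar\Lambda}-\]
is an auto-equivalence of the category of $\bar\Lambda$-modules that preserves dimensions. Moreover,
\begin{equation}\label{eq:rad}
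I\Rad(\Lambda)=\Rad(\Lambda)I,
\end{equation}
since both sides contain $I^2$ and agree modulo $I^2$.

Let $M$ be a $\bar\Lambda$-module, and write $M=P/X$ with $P$ a projective $\Lambda$-module. Then $IP\subseteq X$ and $IP/IX\cong I\otimes_\Lambda M\cong\theta M$. We obtain an exact sequence of $\bar\Lambda$-modules
\[ \msE(M):\qquad (0)\lra\theta M\lra X/IX\lra X/IP\lra(0).\]
We say that $M$ is of \textit{split type} if $\msE(M)$ splits, and of \textit{projective type} if $X/IX$ is a projective $\bar\Lambda$-module. Changing $P$ only changes the last two terms by a common projective summand. So neither property depends on $P$, and both pass to direct summands of $M$.

\begin{Lemma}\label{MI1}
Suppose that $\bar\Lambda$ is self-injective. A simple module $S$ belonging to a Nakayama block of $\bar\Lambda$ is of split or projective type.
\end{Lemma}

\begin{proof}
Take $P:=P(S)$, so that $X/IP=\Omega_{\bar\Lambda}S$. If $\msE(S)$ does not split, then $S$ is not projective over $\bar\Lambda$. Moreover, $\msE(S)$ is then the push-out of
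\[ (0)\lra\Omega^2_{\bar\Lambda}S\lra Q\lra\Omega_{\bar\Lambda}S\lra(0),\]
where $Q$ is a projective cover, along a non-zero map $\Omega^2_{\bar\Lambda}S\lra\theta S$. Both of these modules are simple, so the map is bijective and $X/IX\cong Q$.
\end{proof}

\begin{Proposition}\label{MI2}
Let $\Lambda$ be a connected, self-injective, representation-finite algebra with a monogenic ideal $I$. Suppose that
\begin{enumerate}
\item[(a)] $\bar\Lambda$ is a Frobenius algebra, and
\item[(b)] every simple module is of split or projective type.
\end{enumerate}
Then $\Lambda\cong\Mat_m(N_{e,\ell})$ for some $m,e,\ell$.
\end{Proposition}

\begin{proof}
For a simple module $S$ we put $P:=P(S)$, $\bar P:=P/IP$ and $X:=\Rad P$. Then $\msE(S)$ reads
\[ (0)\lra\theta S\lra X/IX\lra\Rad\bar P\lra(0),\]
and $X/IX$ has the same top as $X$.

Let $\cS$ be the set of simple modules of projective type. If $S\notin\cS$, then $\Rad\bar P\ne(0)$, because otherwise $S$ and $X/IX\cong\theta S$ would be projective over $\bar\Lambda$. By (b) we have $X/IX\cong\theta S\oplus\Rad\bar P$, so the top of $X$ has length $\ge 2$. Lemma \ref{NA1}(2) now shows that $\cS\ne\emptyset$.

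Let $S\in\cS$. As $\Rad\bar P$ has no non-zero injective summand, $X/IX$ is the injective hull of $\theta S$ over $\bar\Lambda$. Hence $X$ has a simple top $T$. The top and the socle of a principal indecomposable module of a Frobenius algebra have the same dimension, so
\begin{equation}\label{eq:dim}
\dim_kT=\dim_k\theta S=\dim_kS.
\end{equation}
We claim that $T\in\cS$. If $S$ is projective over $\bar\Lambda$, then so is $T=\theta S$, and the claim follows.

Otherwise $X/IX$ is not simple, so its socle $IP/IX$ lies in its radical. Thus $IP\subseteq\Rad X$, and (\ref{eq:rad}) gives
\[ IX=\Rad(IP)\subseteq\Rad^2X.\]
We also have $IX\ne(0)$, since $IP/I^2P\cong\theta\bar P$ is not semisimple.

Put $Q:=P(T)$, and let $Y$ be the kernel of a surjection $Q\lra X$. This map induces an isomorphism $Q/IQ\cong X/IX$, so $Y\subseteq IQ$. The inclusion is proper because $IX\ne(0)$. The module $IQ$ has simple top, as $IQ/I^2Q\cong\theta(Q/IQ)$. Consequently,
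\[ Y\subseteq\Rad(IQ)\subseteq\Rad^2Q.\]
Together with $IX\subseteq\Rad^2X$, this yields $IQ\subseteq\Rad^2Q$. The first term of $\msE(T)$ therefore lies in the radical of the middle term, and $\msE(T)$ does not split. By (b), we have $T\in\cS$.

Lemma \ref{NA1}(1) shows that $\Lambda$ is a Nakayama algebra. By (\ref{eq:dim}) all its simple modules have the same dimension $m$, so it is an $(m\times m)$-matrix algebra over its basic algebra.
\end{proof}

\section{Normal subgroups}
In this section $\cN$ is a normal subgroup of the finite group scheme $\cG$, which acts on $k\cN$ by conjugation. If $\mathfrak a\unlhd k\cN$ is a $\cG$-stable ideal, then $\mathfrak a\,k\cG=k\cG\,\mathfrak a$ is an ideal of $k\cG$. Stability and stabilizers are always meant in the scheme-theoretic sense.

\subsection{The stable radical}
Let $\varrho:k\cN\lra\End_k(L)$ be an irreducible representation of dimension $d$. We let $J_L$ be the largest $\cG$-stable ideal contained in $\ker\varrho$, and put $C_L:=k\cN/J_L$. A $C_L$-module is \textit{equivariant} if it carries a $\cG$-action for which the structure map $C_L\otimes_kM\lra M$ is $\cG$-linear.

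The following result is a form of Clifford theory, which for finite group schemes goes back to Voigt \cite{Vo77}. Part (1) is akin to Block's theorem on differentiably simple rings \cite{Bl69}. We give a proof of the version we need.

\begin{Lem}\label{SR1}
There is a subgroup $\cH$ with $\cN\subseteq\cH\subseteq\cG$ such that the following statements hold:
\begin{enumerate}
\item We have $C_L\cong\Mat_d(k[\cG/\cH])$, and the simple $C_L$-modules are the twists of $L$ by the elements of $\cG(k)$.
\item Every equivariant $C_L$-module is projective, and $C_L$ is self-injective.
\item There is a central extension $\cK$ of $\cH/\cN$ by a finite subgroup $\mu\subseteq\GG_m$ such that $k\cG/J_Lk\cG$ is isomorphic to a matrix algebra over a product of blocks of $k\cK$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The ideal $J_L$ is the kernel of the algebra homomorphism
\[ \Phi:k\cN\lra\End_k(L)\otimes_kk[\cG]\ \ ;\ \ \Phi(a)(g):=\varrho(g^{-1}ag).\]
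This map is equivariant for the action of $\cG$ on $k[\cG]$ by left translation. We identify $C_L$ with its image. A composition series of $k[\cG]$ gives a filtration of the faithful $C_L$-module $L\otimes_kk[\cG]$, whose factors are the twists of $L$. So these are the simple $C_L$-modules.

They all have dimension $d$. By Wedderburn's principal theorem, $C_L$ thus contains a unital subalgebra $E\cong\Mat_d(k)$. Then $C_L\cong E\otimes_kZ$, where $Z$ is the centralizer of $E$ in $C_L$. The centralizer of $E$ in $\End_k(L)\otimes_kk[\cG]$ contains $k[\cG]$ and has the same dimension. Hence $Z=C_L\cap k[\cG]$ is commutative. It is the center of $C_L$, and it is stable under left translations.

Let $x_0\in\Spec Z$ be the image of $1\in\cG(k)$, and let $\cH$ be its stabilizer. The orbit map of $x_0$ induces a closed immersion $\cG/\cH\lra\Spec Z$. This is an isomorphism because $Z\lra k[\cG]$ is injective. Since $\cN$ acts on $C_L$ by inner automorphisms, we have $\cN\subseteq\cH$.

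(2) By faithfully flat descent along $\cG\lra\cG/\cH$, equivariant $Z$-modules are projective, and taking the fiber at $x_0$ is a tensor equivalence between them and $\cH$-modules. A quasi-inverse is $\Hom_{k\cH}(k\cG,-)$. A $C_L$-module that is projective over $Z$ is projective over $C_L$. This applies in particular to the dual of $C_L$.

(3) The fiber of $C_L$ at $x_0$ is $k\cN/\ker\varrho=\End_k(L)$. A $\cG$-module annihilated by $J_L$ is the same as an equivariant $C_L$-module $M$ on which the two resulting actions of $k\cN$ agree. The difference of these actions is an equivariant $Z$-linear map $k\cN\otimes_kM\lra M$. It vanishes if and only if it vanishes on the fiber. Hence $\Hom_{k\cH}(k\cG,-)$ is an equivalence from the $\cH$-modules annihilated by $\ker\varrho$ to the $\cG$-modules annihilated by $J_L$.

The action of $\cH$ on $\End_k(L)$ defines a homomorphism $\cH\lra\PGL(L)$. Let $n$ be the order of the character $\det\circ\varrho$ of $\cN$, and put
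\[ \hat\cH:=\{(h,u)\in\cH\times_{\PGL(L)}\GL(L)\ ;\ \det(u)^n=1\}.\]
This is a central extension of $\cH$ by $\mu:=\mu_{dn}$, and it acts on $L$. The graph of $\varrho$ is a normal subgroup of $\hat\cH$ isomorphic to $\cN$. Let $\cK$ be the quotient.

The functors $Y\mapsto L\otimes_kY$ and $M\mapsto\Hom_\cN(L,M)$ are inverse equivalences between the $\cK$-modules on which $\mu$ acts with weight $-1$ and the $\cH$-modules annihilated by $\ker\varrho$. The former are the modules of a product of blocks of $k\cK$. The composite equivalence
\begin{equation}\label{eq:morita}
Y\mapsto\Hom_{k\cH}(k\cG,L\otimes_kY)
\end{equation}
multiplies all dimensions by $d\,[\cG:\cH]$, which gives the asserted isomorphism.
\end{proof}

Let $J:=\bigcap_LJ_L$. This is the largest $\cG$-stable nilpotent ideal of $k\cN$. By (1), two ideals of the form $J_L$ are equal or comaximal. Hence $k\cN/J$ is the product of the distinct algebras $C_L$, and
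\begin{equation}\label{eq:product}
k\cG/Jk\cG\cong\prod_Lk\cG/J_Lk\cG,
\end{equation}
where $L$ runs through representatives of the $\cG(k)$-orbits of simple $\cN$-modules. In particular, $k\cG/Jk\cG$ is a Frobenius algebra.

We put
\[ \Delta(L):=P(L)/JP(L).\]
These are the principal indecomposable $k\cN/J$-modules. By (1) and (2), all composition factors of $\Delta(L)$ are isomorphic to $L$, and its socle is simple. Part (2) also shows that the following $\cN$-modules are direct sums of modules $\Delta(L)$:
\begin{itemize}
\item the restriction of a simple $\cG$-module, which is annihilated by the nilpotent ideal $Jk\cG$;
\item the left module $J/J^2$, on which $\cG$ acts by conjugation.
\end{itemize}

\subsection{Blocks}
Let $\cB$ be a block of $k\cG$. The infinitesimal group $\cG^0$ fixes the block idempotents of $k\cN$, so their sums over $\cG(k)$-orbits are central in $k\cG$. Exactly one of these sums, say $\varepsilon$, acts as the identity on $\cB$. We put $\fb:=k\cN\varepsilon$.

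\begin{Lem}\label{BL1}
For every simple $\fb$-module $L$, there is a simple $\cB$-module $S$ such that $\Delta(L)$ is a direct summand of $S|_\cN$. Moreover, $P(L)$ is a direct summand of $\cB|_\cN$.
\end{Lem}

\begin{proof}
Let $\cS$ be the set of composition factors of $\cB|_\cN$. It is non-empty and $\cG(k)$-stable. If $L\in\cS$, then $L$ occurs in $S|_\cN$ for some simple $\cB$-module $S$. As $S|_\cN$ is a sum of modules $\Delta(L')$, it has $\Delta(L)$ as a summand. So $L$ occurs in the top and in the socle of $S|_\cN$.

It follows that the projective cover and the injective hull of $L$ are summands of the restrictions of those of $S$. Their composition factors therefore lie in $\cS$. Hence $\cS$ is a union of blocks, and so it consists of all simple $\fb$-modules.
\end{proof}

\begin{Lem}\label{BL2}
Suppose that $J\fb$ is a monogenic ideal of $\fb$, and let $\cN\subseteq\cF\subseteq\cG$. Then $Jk\cF\varepsilon$ is a monogenic ideal of $k\cF\varepsilon$, and $J\cB$ is a monogenic ideal of $\cB$.
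\end{Lem}

\begin{proof}
Let $\Lambda$ be $k\cF\varepsilon$ or $\cB$, and put $I:=J\Lambda=\Lambda J$. Since $\Lambda$ is projective on either side over $\fb$, we have isomorphisms of left $\Lambda$-modules
\[ I/I^2\cong\Lambda\otimes_\fb(J\fb/J^2\fb)\cong\Lambda\otimes_\fb(\fb/J\fb)\cong\Lambda/I.\]
The same argument applies on the right.
\end{proof}

The simple $\fb$-modules may have large complexity, but the $\Delta(L)$ inherit the complexity bound of $\cB$. For restricted Lie algebras, $2$-periodicity of the simple modules forces a block to be a Nakayama algebra \cite{Fa95}. We apply that idea to the modules $\Delta(L)$.

\begin{Lem}\label{BL3}
Suppose that $\cN$ has height $\le 1$ modulo a diagonalizable normal subgroup, and that $\cx(\cB)\le 1$. Then $J\fb$ is zero or a monogenic ideal of $\fb$.
\end{Lem}

\begin{proof}
Let $L$ be a simple $\fb$-module. By Lemma \ref{BL1}, we have $\cx_\cN(\Delta(L))\le 1$.

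Assume first that some $\Delta(L)$ is projective. Then it is both the projective cover and the injective hull of $L$, and $L$ is its only composition factor. So $L$ is the only simple module of its block, and $J$ annihilates this block. As the blocks of $\fb$ are conjugate, we get $J\fb=(0)$.

Otherwise, Lemma \ref{CP1} gives $\Omega^2\Delta(L)\cong\Delta(L)$ for every $L$. Let $P(L')$ be the injective hull of $L$. The map $L\mapsto L'$ permutes the simple $\fb$-modules, and it preserves dimensions because $\fb$ is Frobenius. Since $\Delta(L)$ has socle $L$, we obtain
\[ JP(L)=\Omega\Delta(L)\cong\Omega^{-1}\Delta(L)\cong P(L')/\Delta(L).\]
Thus $JP(L)/J^2P(L)$ has simple top $L'$. Being a summand of $J/J^2$, it is isomorphic to $\Delta(L')$. Summing over all $L$, we find an isomorphism of left modules
\[ J\fb/J^2\fb\cong\bigoplus_L\Delta(L')^{\dim_kL}\cong\fb/J\fb.\]

By Nakayama's Lemma, $J\fb=\fb z$ for some $z$. Right and left multiplication by $z$ are adjoint with respect to a non-degenerate associative form on $\fb$, so $\dim_kz\fb=\dim_k\fb z$. As $z\fb\subseteq J\fb$, it follows that $J\fb=z\fb$. The right $\fb/J\fb$-module $J\fb/J^2\fb$ is therefore cyclic of dimension $\dim_k\fb/J\fb$, hence free of rank $1$.
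\end{proof}

\begin{Example}
Let $\fg$ be the Heisenberg algebra of dimension $2n+1$, with $[x_i,y_j]=\delta_{ij}c$, $x_i^{[p]}=y_i^{[p]}=0$ and $c^{[p]}=c$. Let $\cN$ correspond to the ideal spanned by $c$ and the $x_i$. The block of $U_0(\fg)$ given by $c=1$ is a matrix algebra, while $\fb\cong k[X_1,\ldots,X_n]/(X_1^p,\ldots,X_n^p)$ has complexity $n$. Here $J\fb=(0)$ and $\Delta(L)=\fb$.
\end{Example}

\section{Blocks of finite representation type}
\subsection{Infinitesimal groups}
For the sake of the induction, we allow central extensions by diagonalizable groups.

\begin{Thm}\label{IG1}
Let $\cG$ be a finite group scheme with a central diagonalizable subgroup $\cD$ such that $\cG/\cD$ is infinitesimal. If $\cB$ is a representation-finite block of $k\cG$, then $\cB\cong\Mat_m(N_{e,\ell})$ for some $m,e,\ell$. If $\cG$ is infinitesimal, then $e$ is a power of $p$.
\end{Thm}

\begin{proof}
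We use induction on the order of $\cG/\cD$. If $\cG=\cD$, all blocks are simple. Otherwise, let $\cN\unlhd\cG$ be the preimage of $(\cG/\cD)_1\ne e_k$, and let $J$ and $\fb$ be as in Section 3.

The algebra $\bar\cB:=\cB/J\cB$ is a direct factor of (\ref{eq:product}). By Lemma \ref{SR1}(3), each of its blocks is a matrix algebra over a block of some $k\cK$. Here $\cK/\mu\cong\cH/\cN$ is infinitesimal, of smaller order than $\cG/\cD$. Since $\bar\cB$ is representation-finite, the inductive hypothesis shows that each of its blocks has the form $\Mat_m(N_{e,\ell})$.

If $J\fb=(0)$, then $\cB=\bar\cB$ and we are done. If not, Lemmas \ref{BL3} and \ref{BL2} show that $J\cB$ is monogenic. By Lemma \ref{MI1}, every simple $\cB$-module is of split or projective type. Proposition \ref{MI2} now gives the first assertion.

Let $\cG$ be infinitesimal and $\ell\ge 2$. We have $\tau\cong\Omega^2\circ\nu$, where the Nakayama functor $\nu$ is given by tensoring with a character of $\cG$, cf.\ \cite[(I.8.13)]{Ja03}. This character has $p$-power order. By Lemma \ref{CP1}, the $\tau$-period of a simple $\cB$-module is thus a power of $p$. That period equals $e$.
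\end{proof}

\subsection{The general case}
We now take $\cN:=\cG^0$, so that $J=\Rad(k\cG^0)$. The blocks of $\cB/J\cB$ may then be Brauer tree algebras, to which Lemma \ref{MI1} does not apply. We get around this by descending to their defect groups.

\begin{Thm}\label{GC1}
Let $\cB$ be a representation-finite block of $k\cG$, and let $\fb\subseteq k\cG^0$ be the sum of the blocks covered by $\cB$. Then $\fb$ is a Nakayama algebra, and the following statements hold:
\begin{enumerate}
\item If $\fb$ is semisimple, then $\cB$ is Morita equivalent to a block of a finite group with cyclic defect groups.
\item If $\fb$ is not semisimple, then $\cB\cong\Mat_m(N_{e,\ell})$ for some $m,e,\ell$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $M$ be an indecomposable $\fb$-module. By Lemma \ref{BL1}, the $\cB$-module $M':=\Hom_{\cG^0}(\cB,M)$ is non-zero. It is a summand of $\Hom_{\cG^0}(k\cG,M)$, whose restriction to $\cG^0$ is a direct sum of twists of $M$. So some twist of $M$ is a summand of the restriction of an indecomposable $\cB$-module. It follows that $\fb$ is representation-finite. By Theorem \ref{IG1}, its blocks, which are conjugate, have the form $\Mat_m(N_{e,\ell})$.

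For each group $\cK$ provided by Lemma \ref{SR1}, the quotient $\cK/\mu$ is now reduced. Hence $\cK^0\subseteq\mu$ is central and diagonalizable, and $\cK=\cK^0\times\cK_{\rm red}$. Each block of $\bar\cB:=\cB/J\cB$ is therefore Morita equivalent to a block of a finite group $\cK(k)$. By Higman's criterion \cite[I, (6.3.5)]{Be}, the latter has cyclic defect groups. If $\fb$ is semisimple, then $\cB=\bar\cB$, which proves (1).

Suppose that $\fb$ is not semisimple. The radical of $\Mat_m(N_{e,\ell})$ is monogenic for $\ell\ge 2$, so Lemma \ref{BL2} applies. In view of Proposition \ref{MI2}, it suffices to show that each simple $\cB$-module $S$ is of split or projective type.

As $\cG^0\subseteq\cH$, induction and coinduction from $\cH$ to $\cG$ agree. By (\ref{eq:morita}), we may write
\[ S\cong k\cG\otimes_{k\cH}(L\otimes_kY)\]
with a simple $\fb$-module $L$ and a simple $\cK$-module $Y$. Let $D\subseteq\cK(k)$ be a defect group of the block of $Y$. It is a cyclic $p$-group and meets $\mu$ trivially. Its preimage in $\hat\cH$ therefore maps isomorphically onto a subgroup $\cF\subseteq\cH$ with $\cF/\cG^0\cong D$. In this way $L$ becomes an $\cF$-module $\hat L$.

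The module $Y$ is relatively $D$-projective for $\cK(k)$, so it is a summand of $k\cK\otimes_{k(\mu\times D)}Y$. By the tensor identity,
\[ (\ast)\qquad S\ \text{is a direct summand of}\ k\cG\otimes_{k\cF}(\hat L\otimes_kY|_D).\]

Consider $\Lambda:=k\cF\varepsilon$ with its monogenic ideal $J\Lambda$. The quotient $\Lambda/J\Lambda$ is self-injective by (\ref{eq:product}), applied to $\cF$. Its block containing $\hat L$ is $\End_k(L)\otimes_kkD$, which is a Nakayama algebra. By Lemma \ref{MI1}, the module $\hat L$ is of split or projective type.

The functors $-\otimes_kY|_D$ and $k\cG\otimes_{k\cF}-$ are exact and preserve projective modules. They also commute with $X\mapsto JX$: the first because $\cG^0$ acts trivially on $Y|_D$, and the second because $Jk\cG=k\cG J$. Hence they carry a sequence $\msE(M)$ to the corresponding sequence for the image of $M$, and they preserve projectivity modulo $J$. So both types are preserved. By ($\ast$), the module $S$ is of split or projective type.
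\end{proof}

Theorems \ref{IG1} and \ref{GC1} together prove Theorem A.

\begin{proof}[Proof of the Corollary]
Nakayama algebras and Brauer tree algebras are special biserial. By Auslander's theorem \cite[(VI.1.4)]{ARS}, a finite stable component is the entire stable quiver of a representation-finite block. The stable quiver of $N_{e,\ell}$ is $\ZZ[A_{\ell-1}]/\langle\tau^e\rangle$, and every Brauer tree algebra is stably equivalent to some $N_{e,\ell}$ \cite{GR79}.
\end{proof}

\begin{Remark}
Suppose that $\cG/\cG_1$ is linearly reductive and $\cx(\cB)\le 1$. Take $\cN:=\cG_1$. Then $\cB/J\cB$ is semisimple by Lemma \ref{SR1}(3), so Lemmas \ref{BL3} and \ref{BL2} show that $\Rad\cB$ is zero or monogenic. Hence $\cB$ is a Nakayama algebra. In the examples below, $\cG/\cG_1$ has order $p$, so they lie just outside this range.
\end{Remark}

\section{Wild blocks of complexity $1$}
\subsection{A construction}
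Let $\cU$ be a finite unipotent group scheme. We consider groups
\[ \cG=(\cU\times\mu_p)\rtimes\mu_p\]
in which the first copy of $\mu_p$ is central. Let $\cB\subseteq k\cG$ be the direct factor on which this copy acts with weight $1$. It contains $k\cU$, and
\[ \cB=\bigoplus_{i=0}^{p-1}k\cU\,h^i,\]
where $h=h^p$ is the standard generator of the Lie algebra of the second copy. The derivation $\ad h$ preserves $k\cU$. It need not preserve the augmentation ideal, because $\cU$ need not be normal in $\cG$.

\begin{Lem}\label{CO1}
Suppose that there is a unit $y\in k\cU$ with $[h,y]=y$. Let $\Lambda$ be the centralizer of $h$ in $k\cU$. Then $\Lambda$ is local, $\cB\cong\Mat_p(\Lambda)$ is a block, and
\[ \cx(\cB)=\cx_\cU(k\cU\otimes_\Lambda k).\]
\end{Lem}

\begin{proof}
The eigenspace decomposition of $\ad h$ is $k\cU=\bigoplus_{i=0}^{p-1}y^i\Lambda$. Conjugation by $y$ permutes the $p$ primitive idempotents $e_i$ of $k[h]$ cyclically. Hence $\cB\cong\Mat_p(e_0\cB e_0)$, and $e_0\cB e_0=\Lambda e_0\cong\Lambda$.

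As a subalgebra of the local algebra $k\cU$, the algebra $\Lambda$ is local with $\Rad\Lambda\subseteq\Rad k\cU$. Since $k\cU$ is free over $\Lambda$, the minimal projective resolution of $k$ over $\Lambda$ induces that of $k\cU\otimes_\Lambda k$ over $k\cU$.
\end{proof}

To detect wildness we use that $k[X,Y]/(X^3,X^2Y,Y^2)$ is wild \cite{Ri75}. Hence so is every algebra having $k[X,Y]/(X^a,Y^b)$ as a quotient, with $a\ge 3$ and $b\ge 2$.

\subsection{An infinitesimal group of order $p^5$}
Let $p\ge 3$. For a commutative $k$-algebra $R$, put
\[ \cU(R):=\{(s,a)\in R^2\ ;\ s^{p^2}=0=a^p\},\qquad (s,a)(s',a'):=(s+s',\,a+a'+ss'^p).\]
This is a central extension of $\GG_{a(2)}$ by $\cZ:=\{(0,a)\}\cong\GG_{a(1)}$.

In the torsion-free ring $\ZZ_{(p)}[t]/(t^p-1)$, the element $(t-1)^p$ is a multiple of $p(t-1)$. So $(t-1)^n$ is divisible by $p^{\lfloor(n-1)/(p-1)\rfloor}$ for $n\ge 1$, and hence by $n!$. The series
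\[ c(t,s):=\exp((t-1)s)=\sum_{n\ge 0}\frac{(t-1)^n}{n!}s^n\]
can therefore be reduced modulo $p$. It satisfies
\[ c(t,s+s')=c(t,s)c(t,s'),\qquad c(tt',s)=c(t,t's)c(t',s).\]
In particular, $c$ defines a morphism $\mu_p\times\GG_{a(2)}\lra\mu_p$. The rule
\[ t\cdot(s,a,m):=(ts,\,ta,\,c(t,s)m)\]
is then an action of $\mu_p$ on $\cU\times\mu_p$ by automorphisms. The resulting group $\cG=(\cU\times\mu_p)\rtimes\mu_p$ is solvable and infinitesimal, of height $2$ and order $p^5$.

\begin{Thm}\label{EX1}
The block $\cB\subseteq k\cG$ is isomorphic to $\Mat_p(\Lambda_p)$. It is wild and has complexity $1$.
\end{Thm}

\begin{proof}
Let $x,u,z\in k\cU$ be the linear forms on $k[\cU]=k[s,a]$ that give the coefficients of $s$, $s^p$ and $a$, respectively. The group law shows that $z$ is central and
\[ [x,u]=z,\qquad x^p=0=z^p.\]
Since $k\cU/zk\cU=k\GG_{a(2)}$, the monomials $z^ix^ju^l$ with $0\le i,j,l<p$ form a basis of $k\cU$, and $u^p\in zk\cU$.

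The automorphisms $(s,a)\mapsto(\lambda s,\lambda^{p+1}a)$ grade $k\cU$, with $x,u,z$ in degrees $1,p,p+1$. So $u^p$ is a linear combination of the monomials $z^ix^{p-i}u^{p-1-i}$ with $1\le i\le p-1$. We have $[x,u^p]=0$ and $[x,z^ix^ju^l]=l\,z^{i+1}x^ju^{l-1}$. Hence only $i=p-1$ can occur:
\[ u^p=\alpha z^{p-1}x\qquad\text{for some }\alpha\in k.\]

Next we compute $\ad h$. Inside $\cB$, the action of $\mu_p$ on $\xi\in k\cU$ is given by
\[ (t\cdot\xi)(f)=\xi\bigl(f(ts,ta)\,c(t,s)\bigr)\qquad(f\in k[\cU]).\]
Put $t=1+\epsilon$ with $\epsilon^2=0$. The element $(t-1)^p/p!$ specializes to $-\epsilon/(p-1)!=\epsilon$, so
\[ c(1+\epsilon,s)\equiv 1+\epsilon(s+s^p)\pmod{s^{p+1}}.\]
The linear form giving the coefficient of $s^{p-1}$ is $x^{p-1}/(p-1)!=-x^{p-1}$. We obtain
\[ [h,x]=x+1,\qquad[h,z]=z,\qquad[h,u]=1-x^{p-1}.\]

Let $y:=x+1$. Then $y^p=1$ and $[h,y]=y$, so Lemma \ref{CO1} applies. Since $x^{p-1}=\sum_{i=0}^{p-1}y^i$, the elements
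\[ w:=zy^{-1}\qquad\text{and}\qquad v:=u+f(y),\quad\text{where }f(y):=\sum_{i=1}^{p-1}\frac{y^i}{i},\]
belong to $\Lambda$. The monomials $y^jw^iv^l$ with $0\le i,j,l<p$ form a basis of $k\cU$, so the $w^iv^l$ form a basis of $\Lambda$.

On the commutative algebra $k[y,z]$, the derivation $\ad u$ equals $-z\,\partial/\partial y$. This gives
\[ [v,w]=z^2y^{-2}=w^2.\]
We also have $f(y)^p=f(1)=0$ and $(\ad u)^{p-1}(f(y))=(p-2)!\,z^{p-1}=z^{p-1}$. Jacobson's formula yields
\[ v^p=z^{p-1}(\alpha x+1)=\alpha w^{p-1}+(1-\alpha)z^{p-1}.\]
As $v^p$ and $w^{p-1}$ commute with $h$ and $z^{p-1}$ does not, we conclude that $\alpha=1$.

There results a surjection $\Lambda_p\lra\Lambda$. In $\Lambda_p$ we have $0=[v,w^{p-1}]=-w^p$, so $\dim_k\Lambda_p\le p^2$. Hence $\Lambda\cong\Lambda_p$. Since
\[ \Lambda_p/(w^2)\cong k[v,w]/(v^p,w^2),\]
the block $\cB$ is wild. In particular, $\cx(\cB)\ge 1$.

It remains to bound the complexity of $S:=k\cU\otimes_\Lambda k$. The group $\cU$ is not abelian, as its commutator map is $ss'^p-s's^p$. If an abelian subgroup $\cE$ mapped onto $\GG_{a(2)}$, then $\cU=\cE\cZ$ would be abelian. So every abelian subgroup of $\cU$ lies in the preimage $\cU_1$ of $\GG_{a(1)}$. Here $k\cU_1=k[x,z]/(x^p,z^p)$.

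The module $S$ has basis $y^j\otimes 1$ with $0\le j<p$, and the central element $z=yw$ annihilates it. Thus $S|_{\cU_1}\cong k\cU_1/(z)$, which has complexity $1$. Lemma \ref{CP2} gives $\cx_\cU(S)\le 1$, and Lemma \ref{CO1} completes the proof.
\end{proof}

\subsection{A semidirect product}
Let $p$ be arbitrary. Let $\fu$ be the abelian restricted Lie algebra with basis $x,z_0,z_1,z_2$ and
\[ x^{[p]}=z_0^{[p]}=z_1,\qquad z_1^{[p]}=z_2,\qquad z_2^{[p]}=0.\]
We put $\fg:=kh\oplus kc\oplus\fu$, where $c$ and the $z_i$ are central and
\[ [h,x]=x+c,\qquad h^{[p]}=h,\qquad c^{[p]}=c.\]
This is a solvable restricted Lie algebra. It has an automorphism $g$ of order $p$ that fixes $c,x,z_1,z_2$ and satisfies
\[ g(h)=h+c,\qquad g(z_0)=z_0+z_2.\]
Let $\cG_\fg$ and $\cG_\fu$ be the associated groups of height $1$. Then $\cG:=\cG_\fg\rtimes\langle g\rangle$ has the form $(\cU\times\mu_p)\rtimes\mu_p$, with $\cU:=\cG_\fu\rtimes\langle g\rangle$. The direct factor $\cB$ is defined by $c=1$.

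\begin{Thm}\label{EX2}
The block $\cB\subseteq k\cG$ is wild and has complexity $1$.
\end{Thm}

\begin{proof}
Put $y:=x+1$ and $z:=z_0$. In $\cB$ we have $[h,y]=y$, $[h,g]=-g$ and $[h,z]=0$. So Lemma \ref{CO1} applies, and $\Lambda$ contains $z$ and $\gamma:=yg$. The monomials $z^i\gamma^j$ with $0\le i<p^3$ and $0\le j<p$ form a basis of $\Lambda$. The defining relations are
\[ z^{p^3}=0,\qquad\gamma z\gamma^{-1}=z+z^{p^2},\qquad\gamma^p=1+z^p.\]
Consequently,
\[ \Lambda/(z^{p^2})\cong k[z,\gamma]/\bigl(z^{p^2},(\gamma-1-z)^p\bigr),\]
and $\cB$ is wild.

The nullcone of $\fu$ is $k(x-z_0)\oplus kz_2$, and its space of $g$-fixed points is $kz_2$. Hence every elementary abelian subgroup of $\cU$ lies in one of two subgroups $\cE_1,\cE_2$. Their group algebras are truncated polynomial rings in $x-z_0,\,z_2$ and in $g-1,\,z_2$, respectively.

The module $S:=k\cU\otimes_\Lambda k$ is $k[y]/(y^p-1)$, with $z$ acting as zero and $g$ acting as $y^{-1}$. Both $x-z_0$ and $g-1$ thus act by a single Jordan block of size $p$. It follows that $S|_{\cE_i}\cong k\cE_i/(z_2)$ for $i=1,2$. Lemmas \ref{CP2} and \ref{CO1} give $\cx(\cB)\le 1$. Equality holds because $\cB$ is not simple.
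\end{proof}

Theorems \ref{EX1} and \ref{EX2} prove Theorem B.

\begin{thebibliography}{99}
\bibitem{ARS} M. Auslander, I. Reiten and S. Smal{\o}, \textit{Representation Theory of Artin Algebras}. Cambridge University Press, 1995.
\bibitem{Be} D. Benson, \textit{Representations and Cohomology I, II}. Cambridge University Press, 1991.
\bibitem{Bl69} R. Block, \textit{Determination of the differentiably simple rings with a minimal ideal}. Ann. of Math. \textbf{90} (1969), 433--459.
\bibitem{CF} H. Chang and R. Farnsteiner, \textit{Finite group schemes of $p$-rank $\le 1$}. arXiv:1609.04335.
\bibitem{Da66} E. Dade, \textit{Blocks with cyclic defect groups}. Ann. of Math. \textbf{84} (1966), 20--48.
\bibitem{Fa95} R. Farnsteiner, \textit{Periodicity and representation type of modular Lie algebras}. J. reine angew. Math. \textbf{464} (1995), 47--65.
\bibitem{Fa05} R. Farnsteiner, \textit{Block representation type of Frobenius kernels of smooth groups}. J. reine angew. Math. \textbf{586} (2005), 45--69.
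\bibitem{Fa13} R. Farnsteiner, \textit{Complexity, periodicity and one-parameter subgroups}. Trans. Amer. Math. Soc. \textbf{365} (2013), 1487--1531.
\bibitem{FV99} R. Farnsteiner and D. Voigt, \textit{Modules of solvable infinitesimal groups and the structure of representation-finite cocommutative Hopf algebras}. Math. Proc. Cambridge Philos. Soc. \textbf{127} (1999), 441--459.
\bibitem{FV00} R. Farnsteiner and D. Voigt, \textit{On cocommutative Hopf algebras of finite representation type}. Adv. Math. \textbf{155} (2000), 1--22.
\bibitem{FP05} E. Friedlander and J. Pevtsova, \textit{Representation-theoretic support spaces for finite group schemes}. Amer. J. Math. \textbf{127} (2005), 379--420.
\bibitem{FS97} E. Friedlander and A. Suslin, \textit{Cohomology of finite group schemes over a field}. Invent. Math. \textbf{127} (1997), 209--270.
\bibitem{GR79} P. Gabriel and C. Riedtmann, \textit{Group representations without groups}. Comment. Math. Helv. \textbf{54} (1979), 240--287.
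\bibitem{Hi54} D. Higman, \textit{Indecomposable representations at characteristic $p$}. Duke Math. J. \textbf{21} (1954), 377--381.
\bibitem{Ja03} J. Jantzen, \textit{Representations of Algebraic Groups}. Second edition, Amer. Math. Soc., 2003.
\bibitem{Ja69} G. Janusz, \textit{Indecomposable modules for finite groups}. Ann. of Math. \textbf{89} (1969), 209--241.
\bibitem{Ri75} C. Ringel, \textit{The representation type of local algebras}. Lecture Notes in Math. \textbf{488} (1975), 282--305.
\bibitem{Vo77} D. Voigt, \textit{Induzierte Darstellungen in der Theorie der endlichen, algebraischen Gruppen}. Lecture Notes in Math. \textbf{592}, Springer, 1977.
\end{thebibliography}

\end{document}
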